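\documentclass[letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Proba}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathbf{k}}
\newcommand{\EK}{E_{\K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\osc}{osc}

\title{How much killing still allows one to condition\\ a random walk to survive?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kill the simple random walk on $\Z^d$, $d\ge2$, with probability $\K(x)$ at each visit to $x$, and condition it to leave a large finite set alive. Rey and Teixeira proved that this has a limit, independent of how the sets exhaust $\Z^d$, when $\K(x)=o(|x|^{-2})$. We find the optimal bound. The conclusion holds whenever
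\[
\K(x)\le \frac{(\log\log|x|)^2}{2d\pi^2|x|^2}\qquad\text{for large }|x|,
\]
and it can fail if $1/(2d\pi^2)$ is replaced by any larger constant. We also find the order of the second term of this threshold. For radial killing $\K(x)=p(|x|)$ with a regular profile, we show that the conditioning is well-defined if and only if $\int^\infty r^{-2}p(r)^{-1/2}dr=\infty$. In particular it fails for $p(r)=r^{-\alpha}$ for all $\alpha\in(0,2)$ and all $d\ge2$. As an application, the infinite snake conditioned to avoid the origin is well-defined in dimensions $2$ and $3$, which disproves a conjecture of Rey and Teixeira.
\end{abstract}

\section{Introduction}

A random walk that dies almost surely can only be conditioned to survive through a limit. Rey and Teixeira \cite{RT} asked when this limit is canonical. We begin by recalling their setting. Throughout the paper $d\ge2$.

\begin{Def}
Given $\K:\Z^d\to[0,1]$, the \emph{killed random walk} (KRW) is the Markov chain $S$ which jumps from $x$ to an absorbing state $\dagger$ with probability $\K(x)$, and to each neighbor $y\sim x$ with probability $P(x,y)=(1-\K(x))/2d$.
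\end{Def}

Let $\EK$ be the union of the infinite connected components of $\{\K<1\}$. As in \cite{RT}, we assume that $\EK$ is nonempty and connected, and we fix $x_0\in\EK$. In all our theorems $\K<1$ outside a finite set, so the assumption holds and $\EK$ has finite complement. Write $\tau(A)$ for the hitting time of $A$. The KRW is \emph{trapped} if $\tau(\dagger)<\infty$ almost surely from every starting point. An \emph{exhaustion} is an increasing sequence $(\Lambda_R)_{R\in\N}$ of finite sets with union $\Z^d$.

\begin{Def}
The KRW conditioned to survive is \emph{well-defined} if, from every $x\in\EK$, the finite-dimensional distributions of $S$ given $\{\tau(\Lambda_R^c)<\tau(\dagger)\}$ converge along every exhaustion to those of one and the same Markov chain on $\EK$.
\end{Def}

A function $u$ is \emph{massive harmonic} at $x$ if $Pu(x)=u(x)$. We call \emph{positive solution} a function $u\ge0$, not identically zero, which is massive harmonic on all of $\Z^d$. Set $e_\Lambda(x)=\Proba_x[\tau(\Lambda^c)<\tau(\dagger)]$. By \cite[Proposition 1.9]{RT}, the conditioned KRW is well-defined if and only if there is a positive solution $a$ such that
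\begin{equation}\label{eq:ratio}
\frac{e_{\Lambda_R}(x)}{e_{\Lambda_R}(x_0)}\xrightarrow[R\to\infty]{}a(x)\qquad\text{for all $x\in\EK$ and all exhaustions.}
\end{equation}
The limit is then the Doob transform of the KRW by $a$. The following criterion answers a question raised in \cite{RT}. In it, $G(x,y)=\sum_n\Proba_x[S_n=y]$.

\begin{Prop}\label{prop:criterion}
If all positive solutions are proportional, the KRW conditioned to survive is well-defined. Conversely, suppose that the KRW is trapped and that \eqref{eq:ratio} holds. Then $G(x,y)/G(x_0,y)\to a(x)$ as $y\to\infty$ in $\EK$, for every $x\in\EK$, and every positive solution is a multiple of $a$.
\end{Prop}

The main theorem of \cite{RT}, Theorem 1.11 there, gives \eqref{eq:ratio} when $\K(x)=o(|x|^{-2})$. The case $\K(x)\asymp|x|^{-2}$ is left open. Our main result goes beyond that case. For $\kappa\ge0$ and large $|x|$, define
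\[
\K_\kappa(x)=\frac{\big(\log\log|x|+\kappa(\log\log|x|)^{1/3}\big)^2}{2d\pi^2|x|^2}.
\]

\begin{Thm}\label{thm:main}
Assume that $\K\le\K_{1/30}$ outside a finite set. Then all positive solutions are proportional, and the KRW conditioned to survive is well-defined.
\end{Thm}

No symmetry, regularity or lower bound is required of $\K$. The theorem is optimal except for the value $1/30$.

\begin{Thm}\label{thm:counter}
For every $d\ge2$ there are $\kappa<\infty$ and $\K:\Z^d\to[0,1)$, with $\K\le\K_\kappa$ outside a finite set, such that the KRW conditioned to survive is not well-defined.
\end{Thm}

\begin{Rem}
Thus the bound $\K(x)\le A|x|^{-2}(\log\log|x|)^2$ for large $|x|$ guarantees that the conditioning is well-defined if and only if $A\le1/(2d\pi^2)$.
\end{Rem}

Theorem \ref{thm:main} applies to the infinite snake, whose conditioning to avoid the origin was constructed in \cite{RT} for $d=4$. In lower dimensions, \cite[Question 3.13]{RT} conjectures that the limit depends on the exhaustion. Theorem \ref{thm:snake} below shows that it does not for $d=2,3$.

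The example in Theorem \ref{thm:counter} is not radial. For radial killing the threshold is higher.

\begin{Def}
A function $p$ from a neighborhood of $+\infty$ to $(0,1)$ is a \emph{regular profile} if it is $C^2$, nonincreasing, convex and regularly varying, and $p''(r)=O(p(r)/r^2)$.
\end{Def}

\begin{Thm}\label{thm:radial}
Let $p$ be a regular profile and assume that $\K(x)=p(|x|)$ outside a finite set. Then the KRW conditioned to survive is well-defined if and only if
\begin{equation}\label{eq:test}
\int^\infty\frac{dr}{r^2\sqrt{p(r)}}=\infty.
\end{equation}
\end{Thm}

\begin{Ex}
For $\K(x)=\min(1,|x|^{-\alpha})$ with $\alpha>0$, the conditioning is well-defined exactly when $\alpha\ge2$. Its failure was proved for $d=2$ and $\alpha\in(14/9,2)$ in \cite[Theorem 1.15]{RT}, and was expected there for smaller $\alpha$ and in higher dimensions. For $p(r)=r^{-2}(\log r)^\beta$, it is well-defined exactly when $\beta\le2$. The theorem also covers constant profiles and slowly decaying ones such as $1/\log r$.
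\end{Ex}

\begin{Rem}
By Theorems \ref{thm:counter} and \ref{thm:radial}, decreasing $\K$ can destroy the conditioned walk. So no pointwise threshold can be necessary and sufficient for all killing functions.
\end{Rem}

\paragraph{Open questions.}
We do not determine the critical value of $\kappa$. Nor do we decide whether the test \eqref{eq:test} is valid for all nonincreasing profiles: both halves of our proof use regularity to control the anisotropy of the lattice.

\paragraph{Previous works.}
The closest work is \cite{RT}, which also surveys the literature on random walks among traps. For constant killing, the Martin boundary is known from Ney and Spitzer \cite{NS}. The proof of Proposition \ref{prop:criterion} is standard Martin theory \cite{Woess}, once the right exhaustions are chosen.

In the continuum, uniqueness of the positive solution of $\Delta u=Vu$ has long been studied under the name \emph{Picard principle}. It holds for $V=O(|x|^{-2})$; see Kawamura \cite{Kaw} in the plane and Pinchover \cite{Pin} for general operators of Fuchsian type. The case $\K=O(|x|^{-2})$ of Theorem \ref{thm:main}, which is all that the snake needs, is the lattice version of this fact. The idea of deducing uniqueness from a Harnack inequality on spheres also comes from this literature.

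Radial potentials were treated by separation of variables by Nakai \cite{Nak}, Kawamura and Nakai \cite{KN}, Imai \cite{Imai} and Murata \cite{Mur}, and their $O(|x|^{-2})$ perturbations by Tada \cite{Tada}. Condition \eqref{eq:test} is the counterpart of their tests. What is new in Theorem \ref{thm:radial} is its validity on the lattice, where variables do not separate. Non-monotonicity in $V$ was found by Nakai and Tada \cite{NT}. We are not aware of a version of the threshold of Theorems \ref{thm:main} and \ref{thm:counter} in the continuum.

\paragraph{Proof ideas.}
In logarithmic polar coordinates, space is a cylinder whose cross-section has diameter $\pi$. If $2d\K\le\lambda^2|x|^{-2}$, a positive solution therefore varies by a factor $H$ of at most about $e^{\pi\lambda}$ on a sphere. Subharmonicity improves this by a factor $e^{-c\lambda^{1/3}}$. By Birkhoff's contraction theorem \cite{Bir}, each scale removes a fraction $1/H$ of the discrepancy between two solutions. When $\pi\lambda=\log\log|x|$, these fractions have infinite sum.

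For the negative results we run the walk from a distant point, conditioned to reach a fixed ball, and show that it remembers its initial direction. In Theorem \ref{thm:counter} it is confined to one of two thin antipodal channels where the killing is weak. In Theorem \ref{thm:radial} its angular drift is controlled by a discrete angular momentum operator, which commutes exactly with the lattice Laplacian.

\paragraph{Organization of the paper.}
Section \ref{sec:prelim} proves Proposition \ref{prop:criterion}, and Section \ref{sec:snake} treats the snake. Theorems \ref{thm:main}, \ref{thm:counter} and \ref{thm:radial} are proved in Sections \ref{sec:existence}, \ref{sec:counter} and \ref{sec:radial} respectively.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
Let $B(x,r)=\{y\in\Z^d:|y-x|\le r\}$ and $B(r)=B(0,r)$. The outer boundary of $A$ is $\partial A$, and $\osc_Af=\sup_Af-\inf_Af$. The positive constants $c,C$ may change from line to line. Unless stated otherwise, they depend only on $d$. We write $\nabla^jf$ for any $j$-th order difference of $f$ in coordinate directions, and set
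\[
Lf(x)=\sum_{y\sim x}\big(f(y)-f(x)\big),\qquad q=\frac{2d\K}{1-\K}.
\]
Where $\K<1$, massive harmonicity reads $Lu=qu$, and for $u\ge0$ it implies
\begin{equation}\label{eq:neighbor}
u(y)\le(2d+q(x))\,u(x)\qquad\text{for }y\sim x.
\end{equation}
We often use the maximum principle: if $Lv\ge Vv$ and $Lu\le Vu$ on a finite set $A$, where $V\ge0$, and $v\le u$ on $\partial A$, then $v\le u$ on $A$. By this and \eqref{eq:neighbor}, a positive solution is zero off $\EK$ and strictly positive on $\EK$. It satisfies $Lu\ge0$ everywhere.

The Laplacians of $\R^d$ and of the unit sphere are $\Delta$ and $\Delta_S$. In the coordinates $x=e^t\omega$, $|\omega|=1$,
\[
|x|^2\Delta=\partial_t^2+(d-2)\partial_t+\Delta_S .
\]
On functions of the angle $\theta$ to a fixed direction, $\Delta_S=\partial_\theta^2+(d-2)\cot\theta\,\partial_\theta$. If $\phi$ is $C^2$ and its Hessian is $M$-Lipschitz within distance $1$ of $x$, Taylor's formula gives
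\begin{equation}\label{eq:taylor}
|L\phi(x)-\Delta\phi(x)|\le CM.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:criterion}]
The function $e_{\Lambda_R}/e_{\Lambda_R}(x_0)$ is massive harmonic on $\Lambda_R$. At each site off $\EK$ it vanishes for large $R$. At each site of $\EK$ it is bounded in $R$, by \eqref{eq:neighbor}. Every subsequential pointwise limit is a positive solution equal to $1$ at $x_0$. If there is only one such solution, \eqref{eq:ratio} follows.

Now let the KRW be trapped, so that $G<\infty$, and assume \eqref{eq:ratio}. For $x,y\in\EK$,
\[
e_{B(N)\setminus\{y\}}(x)\xrightarrow[N\to\infty]{}\Proba_x[\tau(y)<\tau(\dagger)]=\frac{G(x,y)}{G(y,y)}.
\]
From any sequence tending to infinity in $\EK$ we can therefore extract a subsequence $(y_n)$, and choose $|y_n|<N_n<|y_{n+1}|$, so that $\Lambda_n=B(N_n)\setminus\{y_n\}$ satisfies
\[
\left|\frac{e_{\Lambda_n}(x)}{e_{\Lambda_n}(x_0)}-\frac{G(x,y_n)}{G(x_0,y_n)}\right|\le\frac1n\qquad\text{for }x\in\EK\cap B(n).
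\]
These sets form an exhaustion. Hence $G(x,y)/G(x_0,y)\to a(x)$ as $y\to\infty$.

Since the KRW is trapped, $P^nf\to0$ pointwise for bounded $f$. Therefore
\begin{equation}\label{eq:riesz}
f=G(f-Pf)\qquad\text{if $f$ is bounded and $f-Pf$ has finite support.}
\end{equation}
Let $u$ be a positive solution and $f(x)=\E_x[u(S_{\tau(B(R))});\tau(B(R))<\tau(\dagger)]$. Then $f$ is bounded and $f\le u$, with equality on $B(R)$. So $f-Pf$ is nonnegative and supported in $\EK\cap B(R)\setminus B(R-1)$. By \eqref{eq:riesz}, for large $R$ the ratio $u(x)/u(x_0)$ is a convex combination of the numbers $G(x,y)/G(x_0,y)$ with $|y|>R-1$. Letting $R\to\infty$ gives $u=u(x_0)a$.
\end{proof}

\section{Application to the infinite snake}\label{sec:snake}

Let $\mu$ be an offspring distribution with mean $1$ and variance $\sigma^2\in(0,\infty)$. A \emph{bush} is a branching random walk with simple random walk steps, in which the root has $i$ children with probability $(i+1)\mu(i+1)$ and all other particles reproduce according to $\mu$. The \emph{infinite snake} consists of a simple random walk $(Z_n)_{n\ge0}$, called the spine, and conditionally independent bushes $b_n$ rooted at $Z_n$. As in \cite[Section 3]{RT}, it \emph{leaves $\Lambda$ before hitting $0$} if, for some $n$, $Z_n\notin\Lambda$ and none of $b_0,\dots,b_{n-1}$ visits $0$. Let $\K(x)$ be the probability that a bush rooted at $x$ visits $0$.

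\begin{Thm}\label{thm:snake}
Let $d\ge2$. Along every exhaustion, the infinite snake started at $x\ne0$ and conditioned to leave $\Lambda_R$ before hitting $0$ converges to the same limit, in the sense of the laws of $(Z_0,b_0,\dots,b_{n-1},Z_n)$, $n\ge1$. In the limit, the spine is the Doob transform of the KRW by its positive solution, which is unique up to a factor. Given the spine, the bushes are independent and conditioned to avoid $0$.
\end{Thm}

\begin{proof}
A branching random walk with offspring law $\mu$ started at $y$ visits $0$ with probability at most $C(\mu,d)(1+|y|)^{-2}$. This is due to Le Gall and Lin \cite{LGL} for $d\le3$; see \cite[Theorem 3.7]{RT} for all $d$. The root of a bush has $\sigma^2$ children on average, so $\K(x)=O(|x|^{-2})$. Since $\mu(0)>0$, we have $\K(x)<1$ for $x\neq0$. Theorem \ref{thm:main} thus gives \eqref{eq:ratio} on $\EK=\Z^d\setminus\{0\}$.

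By conditioning on the spine, the snake started at $y$ leaves $\Lambda$ before hitting $0$ with probability $e_\Lambda(y)$. Fix a value of $(Z_0,b_0,\dots,b_{n-1},Z_n)$ which avoids $0$, with spine $z_0,\dots,z_n$. For large $R$, the conditioning multiplies its probability by $e_{\Lambda_R}(z_n)/e_{\Lambda_R}(z_0)$, which tends to $a(z_n)/a(z_0)$. On configurations avoiding $0$, the law of $b_i$ is $1-\K(z_i)$ times its conditioned law. This identifies the limit.
\end{proof}

\section{Existence of the conditioned random walk}\label{sec:existence}

\subsection{Auxiliary results}

We use three standard estimates for the simple random walk; see \cite[Chapters 4 and 6]{LL}. Let $\rho\ge1$.
\begin{itemize}
\item[(a)] If $u\ge0$ and $Lu\ge0$ on $B(x,\rho)$, then $u(x)\le C\rho^{-d}\sum_{y\in B(x,\rho)}u(y)$.
\item[(b)] Let $p_n$ be the transition probabilities of the simple random walk killed on leaving $B(x,4\rho)$. For large $\rho$, $n=\lceil\rho^2\rceil$ and $z,w\in B(x,2\rho)$, we have $p_n(z,w)+p_{n+1}(z,w)\ge c\rho^{-d}$.
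\item[(c)] For every $f$, we have $|\nabla f(x)|\le C\rho^{-1}\max_{B(x,\rho+1)}|f|+C\rho\max_{B(x,\rho)}|Lf|$.
\end{itemize}
Item (c) is the difference estimate for harmonic functions, applied after subtracting from $f$ the convolution of $\one_{B(x,\rho)}Lf$ with the fundamental solution of $L$. The differences of the fundamental solution at $y$ are $O((1+|y|)^{1-d})$.

\begin{Lem}\label{lem:local}
Let $\rho\ge1$. If $u\ge0$ and $0\le Lu\le A\rho^{-2}u$ on $B(x,4\rho)$, then $u(y)\le C(A,d)\,u(z)$ for all $y,z\in B(x,\rho)$.
\end{Lem}

\begin{proof}
For bounded $\rho$, iterate \eqref{eq:neighbor}. For large $\rho$, the upper bound on $Lu$ gives $\sum_wp_m(z,w)u(w)\le(1+A\rho^{-2})^mu(z)$ for all $m$. By (b), $\rho^{-d}\sum_{B(x,2\rho)}u\le C(A,d)u(z)$. Now apply (a) at $y$.
\end{proof}

The next statement is Birkhoff's contraction theorem \cite{Bir}.

\begin{Thm}[Birkhoff]\label{thm:birkhoff}
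Let $T$ be a finite matrix with positive entries such that $T(x,z)T(y,w)\le H^2\,T(y,z)T(x,w)$ for all indices, where $H\ge1$. Then, for all positive vectors $f,g$,
\[
\osc\log\frac{Tf}{Tg}\le\frac{H-1}{H+1}\,\osc\log\frac fg .
\]
\end{Thm}

The main estimate is the following Harnack inequality on spheres.

\begin{Lem}\label{lem:harnack}
There is $\lambda_*=\lambda_*(d)\ge1$ such that the following holds for $\lambda_*\le\lambda\le\log R$. If $u\ge0$ and $0\le Lu\le\lambda^2|x|^{-2}u$ on $\{e^{-5}R\le|x|\le e^5R\}$, then
\[
u(x)\le\exp\Big(\pi\lambda-\frac{\lambda^{1/3}}{20}\Big)u(y)\qquad\text{for all }x,y\in\partial B(R).
\]
\end{Lem}

\subsection{Main proofs}

\begin{proof}[Proof of Lemma \ref{lem:harnack}]
Throughout, $\lambda$ is large and $R\ge e^\lambda$. Let
\[
D(y,z)=\big(\log^2(|y|/|z|)+\angle(y,z)^2\big)^{1/2}
\]
be the geodesic distance on the cylinder, where $\angle(y,z)\in[0,\pi]$ is the angle. Neighboring sites of the annulus are at $D$-distance $O(1/R)$.

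\emph{Step 1: a bound with a polynomial loss.} Let $y,z$ be sites with norms in $[R/e,eR]$ and $D(y,z)\le2$. We claim that
\begin{equation}\label{eq:crude}
u(z)\le\lambda^Ce^{\lambda D(y,z)}u(y).
\end{equation}
Write $t=\log(|x|/|z|)$, $\theta=\angle(x,z)$ and $D=D(x,z)$. Lemma \ref{lem:local} with $\rho=2|z|/\lambda$ gives $u\ge cu(z)$ on $\{D\le1/\lambda\}$. On $\Omega=\{1/\lambda<D<3\}$, the function $D$ is smooth, its gradient on the cylinder has length $1$, and
\[
|x|^2\Delta D=\frac{1+(d-2)(\theta\cot\theta+t)}{D}\le\frac{4d}D .
\]
Hence $\phi=D^{-4d}e^{-\lambda D}$ satisfies
\[
\frac{|x|^2\Delta\phi}{\phi}\ge\Big(\lambda+\frac{4d}D\Big)^2-\Big(\lambda+\frac{4d}D\Big)\frac{4d}D\ge\lambda^2+\lambda\qquad\text{on }\Omega.
\]
Within distance $1$ of $x\in\Omega$, the third derivatives of $\phi$ are at most $C(\lambda/R)^3\phi(x)$. By \eqref{eq:taylor}, $L\phi\ge\lambda^2|x|^{-2}\phi$ on $\Omega$. The same inequality then holds for $\tilde\phi=\phi-3^{-4d}e^{-3\lambda}$.

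On the outer part of $\partial\Omega$ we have $\tilde\phi\le0$, and on the inner part $\tilde\phi\le(2\lambda)^{4d}$. The maximum principle gives $u\ge c\lambda^{-4d}u(z)\tilde\phi$ on $\Omega$. Since $\tilde\phi\ge ce^{-\lambda D}$ for $D\le2$, this proves \eqref{eq:crude}.

Now let $y\in\partial B(R)$ and $|\log(|z|/|y|)|\le1/2$, with any angle. Then $D(y,z)<3.2$. Apply \eqref{eq:crude} twice, through a site nearest to the midpoint of a geodesic from $y$ to $z$. This shows that \eqref{eq:crude} holds for these pairs as well.

\emph{Step 2: the gain near the antipode.} Fix $y\in\partial B(R)$. Put $\delta=\lambda^{-2/3}$, and now write $t=\log(|x|/|y|)$ and $\xi=\pi-\angle(x,y)$. Define
\[
U=\Big\{|t|<\tfrac14\lambda^{-1/3},\ \xi<\delta\Big\},\qquad
w=\cosh\Big(\frac t{2\delta}\Big)\Big(2-\frac{\xi^2}{\delta^2}\Big).
\]
On $U$ we have $\Delta_S\xi^2\ge2$, so
\[
|x|^2\Delta w\le\Big(\frac1{2\delta^2}+\frac{d-2}\delta-\frac2{\delta^2}\Big)\cosh\frac t{2\delta}\le-\frac1{\delta^2}\cosh\frac t{2\delta}.
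\]
The third derivatives of $w$ are at most $C(\delta R)^{-3}\cosh(t/2\delta)$. So $Lw\le0$ on $U$, by \eqref{eq:taylor}.

On $\partial U$ we have $|t|\le\frac12\lambda^{-1/3}$ and $\xi\le1.1\,\delta$. There $w\ge0$ and $D(x,y)\le\pi-\xi+t^2/4$. By Step 1,
\[
u\le Me^{-\lambda\xi}\ \text{ on }\partial U,\qquad\text{where }M=\lambda^C\exp\big(\pi\lambda+\lambda^{1/3}/16\big)u(y).
\]
At a site of $\partial U$ with $\xi\ge\delta$, this gives $u\le Me^{-\lambda^{1/3}}$. At the other sites of $\partial U$ we have $|t|\ge\frac14\lambda^{-1/3}$, and so $w\ge\frac12e^{\lambda^{1/3}/8}$. Thus
\[
u\le M\big(e^{-\lambda^{1/3}}+2e^{-\lambda^{1/3}/8}w\big)
\]
on $\partial U$. Since $Lu\ge0$, the same holds on $U$.

Let $x\in\partial B(R)$, so that $|t|\le1/R$. If $x\in U$, then $w(x)\le3$, and we obtain
\[
u(x)\le7\lambda^C\exp\big(\pi\lambda-\lambda^{1/3}/16\big)u(y).
\]
If $x\notin U$, then $D(x,y)\le\pi-\delta+1/R$, and the same bound follows from Step 1. This proves the lemma for large $\lambda$.
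\end{proof}

We deduce a criterion which is more general than Theorem \ref{thm:main}, since it allows strong killing on many annuli.

\begin{Prop}\label{prop:series}
Assume that $\K<1$ outside a finite set. For large $n$, let
\[
\lambda_n=\max\Big(\lambda_*,\ \max_{|\log|x|-10n|\le5}|x|\sqrt{q(x)}\Big),\qquad H_n=\exp\big(\pi\lambda_n-\lambda_n^{1/3}/20\big).
\]
If $\sum_n1/H_n=\infty$, then all positive solutions are proportional.
\end{Prop}

\begin{proof}
Let $B_n=B(e^{10n})$. For $z\in\partial B_{n+1}$, let $T_n(x,z)$ be the probability that the KRW started at $x$ leaves $B_{n+1}$ alive, at $z$. For large $n$, this defines a matrix with positive entries indexed by $\partial B_n\times\partial B_{n+1}$. Every positive solution satisfies $u|_{\partial B_n}=T_n(u|_{\partial B_{n+1}})$.

Given two positive solutions $u,v$, set
\[
o_n=\osc_{\partial B_n}\log\frac{2u+v}{u+2v}\le\log4 .
\]
Positivity of $T_n$ gives $o_n\le o_{n+1}$. If $\lambda_n\le10n$, then Lemma \ref{lem:harnack} applies to each function $T_n(\cdot,z)$, which is massive harmonic on $B_{n+1}$. In that case Theorem \ref{thm:birkhoff} gives
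\[
o_n\le\frac{H_n-1}{H_n+1}\,o_{n+1}\le e^{-1/H_n}o_{n+1}.
\]
The indices with $\lambda_n>10n$ contribute a finite amount to $\sum1/H_n$. So $o_n=0$ for all large $n$. Thus $u$ and $v$ are proportional on $\partial B_n$, hence on $B_n$, for all large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\ell_n=\log(10n+5)$. For large $n$, the hypothesis gives $\pi\lambda_n\le\ell_n+\ell_n^{1/3}/30+1$. The function $\pi\lambda-\lambda^{1/3}/20$ is increasing for $\lambda\ge1$, and $20\pi^{1/3}<30$. Therefore
\[
\log H_n\le\ell_n+1+\frac{\ell_n^{1/3}}{30}-\frac{(\ell_n/\pi)^{1/3}}{20}\le\ell_n+1 .
\]
So $\sum1/H_n=\infty$, and Propositions \ref{prop:series} and \ref{prop:criterion} apply.
\end{proof}

\section{Counter-example}\label{sec:counter}

\subsection{Preliminaries on the walk coming from infinity}\label{sec:backward}

In this subsection we assume that $\K(x)<1$ and $q(x)\ge|x|^{-2}$ for $|x|>r_0$. Then the KRW is trapped. Indeed, for large $|x|$ the simple random walk stays in $B(x,|x|/2)$ for $|x|^2$ steps with probability at least $c$. So $\inf_x\Proba_x[\tau(\dagger)<\infty]>0$, and L\'evy's zero-one law applies.

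Let $g>0$ be bounded, and massive harmonic outside $B(r_0)$. Define
\[
\cL F(x)=\sum_{y\sim x}\frac{g(y)}{g(x)}\big(F(y)-F(x)\big)=\frac{(L-q)(gF)(x)}{g(x)},\qquad|x|>r_0 .
\]
Fix $r=2^{n_0}\ge r_0$. The complement of $B(r)$ is the union of the annuli $A_n=\{2^n<|x|\le2^{n+1}\}$ for $n\ge n_0$. Let $X$ be the continuous-time chain with generator $\cL$, stopped at the time $\zeta$ when it enters $B(r)$. Its jump chain is the Doob transform of the KRW by $g$.

Since $g$ is bounded and the KRW is trapped, $g(y)=\E_y[g(S_\tau);\tau<\tau(\dagger)]$, where $\tau=\tau(B(r))$. So $X$ reaches $B(r)$ after finitely many jumps almost surely, and
\begin{equation}\label{eq:entrance}
\E_y[F(X_\zeta)]=\frac{\E_y[(gF)(S_\tau);\tau<\tau(\dagger)]}{g(y)} .
\end{equation}
Let $\zeta_R$ be the minimum of $\zeta$ and the exit time of $B(R)$. For every $F$, Dynkin's formula reads
\begin{equation}\label{eq:dynkin}
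\E_y[F(X_{\zeta_R})]=F(y)+\E_y\int_0^{\zeta_R}\cL F(X_s)\,ds .
\end{equation}

\begin{Lem}\label{lem:occupation}
For every nonempty $A\subset B(r)^c$ and every $y\notin B(r)$,
\[
\E_y\int_0^\zeta(q\one_A)(X_s)\,ds\le\min\Big(1+\osc_A\log g,\ \frac{\sup_Ag}{g(y)}\Big).
\]
\end{Lem}

\begin{proof}
Let $s_-=\inf_A1/g$ and $s_+=\sup_A1/g\le\infty$. Put $\varphi(s)=\min(1/s_-,1/s)\one_{s\le s_+}$ and $\Phi(s)=\int_0^s\varphi$. The function $\Phi$ is concave, and $\cL(1/g)=-q/g$. Hence
\[
\cL\big(\Phi(1/g)\big)\le\varphi(1/g)\,\cL(1/g)\le-q\one_A .
\]
By \eqref{eq:dynkin} and $\Phi\ge0$, the expectation in the statement is at most $\Phi(1/g(y))$. Finally, $\Phi(s)\le\min(1+\log(s_+/s_-),s/s_-)$.
\end{proof}

\begin{Prop}\label{prop:obstruction}
Let $F_+,F_-$ be bounded functions on $\Z^d$ such that, for both signs,
\begin{equation}\label{eq:summable}
\sum_{n\ge n_0}\big(1+\osc_{A_n}\log g\big)\max_{A_n}\frac{(\cL F_\pm)^+}{q}<\infty .
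\end{equation}
If $\liminf_{x\to\infty}F_+(x)+\liminf_{x\to\infty}F_-(x)<\inf(F_++F_-)$, then the KRW conditioned to survive is not well-defined.
\end{Prop}

\begin{proof}
Suppose that it is well-defined. Let $f$ be bounded, and massive harmonic outside a finite set. Set $f$ to zero on the finite set $\EK^c$. By \eqref{eq:riesz}, $f$ is then a finite linear combination of functions $G(\cdot,z)$ with $z\in\EK$. Reversing paths gives $(1-\K(z))G(y,z)=(1-\K(y))G(z,y)$. So Proposition \ref{prop:criterion} shows that $f(y)/G(y,x_0)$ has a finite limit as $y\to\infty$.

For $f=g$ this limit is positive. Indeed, if $x_0\in B(r)$, then both $g(y)$ and $G(y,x_0)$ can be compared with $\Proba_y[\tau<\tau(\dagger)]$, the first from below and the second from above. By \eqref{eq:entrance}, $\E_y[F_\pm(X_\zeta)]$ therefore has a limit $m_\pm$ as $y\to\infty$. Clearly $m_++m_-\ge\inf(F_++F_-)$.

Let $\eps>0$, and take $n_0$ so large that both sums \eqref{eq:summable} are at most $\eps$. By \eqref{eq:dynkin} and Lemma \ref{lem:occupation}, $\E_y[F_\pm(X_\zeta)]\le F_\pm(y)+\eps$. Hence $m_\pm\le\liminf F_\pm+\eps$. For small $\eps$ this contradicts the hypothesis.
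\end{proof}

\subsection{Proof of Theorem \ref{thm:counter}}

\paragraph{Overview of the proof.}
We choose $g$ first, concentrated near the two directions $\pm e_1$, and define $q=Lg/g$. We then exhibit functions $F_\pm$ which show that $X$ rarely travels from one of these directions to the other.

\paragraph{The angular profile.}
Let $t=\log|x|$ be large, and let $\theta\in[0,\pi/2]$ be the angle between $x$ and the line $\R e_1$. Define $\lambda=\lambda(t)$ and $\delta=\delta(t)$ by
\[
\pi\lambda=\log t+7(\log t)^{1/3},\qquad\delta=\lambda^{-2/3}.
\]
Fix a smooth convex function $\chi$ on $[0,\infty)$ which equals $1/2$ near $0$ and satisfies $\chi(s)=s$ for $s\ge1$. Put $\vartheta=\delta\chi(\theta/\delta)$. Then $0\le\partial_\theta\vartheta\le1$ and $0\le\Delta_S\vartheta\le C/\delta$.

Let $\Sigma(z)=e^z$ for $z\le0$ and $\Sigma(z)=1+z+z^2/2$ for $z\ge0$. This function is $C^2$ with Lipschitz second derivative, and its first three derivatives lie between $0$ and $\Sigma$. Moreover $(\Sigma')^2\le2\Sigma\Sigma''$, and $\Sigma'(z)\le2\Sigma(z)/z$ for $z>0$. Set
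\[
h(s)=\Sigma\big(\lambda(2\delta-s)\big)+e^{\lambda(2\delta-\pi+s)},\qquad f=h(\vartheta).
\]
For $\theta\ge2\delta$ we have
\begin{equation}\label{eq:cosh}
f=2e^{\lambda(2\delta-\pi/2)}\cosh\big(\lambda(\pi/2-\theta)\big),
\end{equation}
so $f$ is smooth across $\{x_1=0\}$. We claim that, for some $C_1=C_1(d)$,
\begin{equation}\label{eq:angular}
-C_1\delta^{-2}\le\frac{\Delta_Sf}f\le\lambda^2 .
\end{equation}
Indeed, $\Delta_Sf=h''(\vartheta)(\partial_\theta\vartheta)^2+h'(\vartheta)\Delta_S\vartheta$. We have $0\le h''\le\lambda^2h$ and $h'(\pi/2)=0$, so $h'\le0$ on $[0,\pi/2]$. This gives the upper bound.

If $\theta\le\delta$, then $\vartheta\le\delta$, so $|h'|\le2h/\delta$ and the lower bound follows. If $\theta\ge\delta$, we use $(h')^2\le2hh''$, which holds for each summand of $h$ and hence for $h$ by Cauchy--Schwarz. With $m=|h'|/h$, it gives $\Delta_Sf/f\ge m^2/2-Cm/\delta\ge-C_1\delta^{-2}$.

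\paragraph{The killing function.}
Let $K=\sqrt{C_1+1}$, fix a large $t_0$, and define
\[
g=f\exp\Big(-K\int_{t_0}^t\frac{ds}{\delta(s)}\Big),\qquad
V=\Big(\frac\pi\vartheta\Big)^d\exp\Big(2\lambda\big(\vartheta+\delta-\tfrac\pi2\big)\Big).
\]
The derivatives of orders $1$ to $3$ of $\log g$ in $(t,\omega)$ are at most $\lambda^C$. The same holds for $\log V$ off $\{x_1=0\}$. The functions $\log f$, $\log V$ and $1/\delta$ depend on $t$ only through $\lambda$, and $\lambda',\lambda''=O(1/t)$. So their first two $t$-derivatives are $O(\lambda^C/t)$. By \eqref{eq:taylor}, uniformly as $t\to\infty$,
\begin{align}
|x|^2\frac{Lg}g&=\frac{K^2}{\delta^2}-\frac{(d-2)K}\delta+\frac{\Delta_Sf}f+o(1),\label{eq:Lg}\\
|x|^2\Big(\frac{L(gV)}{gV}-\frac{Lg}g\Big)&=\frac{\Delta_SV}V+2\frac{\partial_\theta f}f\frac{\partial_\theta V}V+o(1)\qquad\text{for }\theta\le\tfrac\pi2-\delta.\label{eq:LV}
\end{align}
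Choose $r_0$ large. For $|x|>r_0$, put $q=Lg/g$ and $\K=q/(2d+q)$. Put $\K=0$ on $B(r_0)$, and redefine $g=1$ on $B(r_0-1)$. By \eqref{eq:angular} and \eqref{eq:Lg},
\[
1\le|x|^2q(x)\le\lambda^2+2K^2\lambda^{4/3}\le\big(\lambda+K^2\lambda^{1/3}\big)^2\qquad\text{for }|x|>r_0 .
\]
Since $2d\K\le q$, we get $\K\le\K_\kappa$ outside a finite set, for some $\kappa=\kappa(d)$. The function $g$ is positive and bounded, and it is massive harmonic outside $B(r_0)$. So we are in the setting of Section \ref{sec:backward}.

\paragraph{The test functions.}
Let $F_\pm=\min(V,1)$ on $\{\pm x_1>0,\ |x|>r_0\}$, and $F_\pm=1$ elsewhere. Then $F_++F_-\ge1$, while $F_\pm(\pm ne_1)\to0$ as $n\to\infty$. By Proposition \ref{prop:obstruction}, it remains to check \eqref{eq:summable}.

Let $|x|$ be large. If $F_\pm(x)=1$, then $\cL F_\pm(x)\le0$. Otherwise $V(x)<1$, which forces $\theta<\pi/2-\delta$. In this case $\cL F_\pm(x)\le\cL V(x)$, and the left side of \eqref{eq:LV} equals $|x|^2\cL V/V$.

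Suppose first that $\theta\ge2\delta$. Then $v:=\partial_\theta V/V=2\lambda-d/\theta$ lies in $[\lambda,2\lambda]$. By \eqref{eq:cosh}, the right side of \eqref{eq:LV} is
\[
\frac d{\theta^2}+v\Big(v+(d-2)\cot\theta-2\lambda\tanh\big(\lambda(\tfrac\pi2-\theta)\big)\Big)+o(1)
\le\frac d{\theta^2}-\frac{2\lambda}\theta+o(1)<0 .
\]
Here we used $\cot\theta\le1/\theta$ and $\lambda(\pi/2-\theta)\ge\lambda^{1/3}$.

Suppose next that $\theta<2\delta$. Since $q\ge|x|^{-2}$ and $\lambda\le\log t$, equation \eqref{eq:LV} gives
\[
\frac{|\cL V|}q\le\lambda^CV\le\lambda^{C}e^{6\lambda^{1/3}-\pi\lambda}\le\frac{(\log t)^C}{t}\,e^{-(\log t)^{1/3}} .
\]
Finally, $\osc_{A_n}\log g\le(\log n)^C$. For large $n$, the $n$-th term of \eqref{eq:summable} is thus at most $n^{-1}\exp(-\frac12(\log n)^{1/3})$, which is summable. \qed

\section{Radial killing functions}\label{sec:radial}

This section proves Theorem \ref{thm:radial}. Constants may now depend on $\K$ and on the solution under consideration.

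\subsection{Notation and preliminaries}

For large $r=|x|$ we have $q(x)=Q(r)$, where $Q=2dp/(1-p)$. The function $Q$ is bounded, nonincreasing, convex, and regularly varying of some index $-\alpha\le0$. By convexity, $r|p'(r)|\le2p(r/2)\le Cp(r)$. It follows that $r|Q'|+r^2|Q''|\le CQ$. Put
\[
\lambda(r)=1+r\sqrt{Q(r)},\qquad\rho(r)=r/\lambda(r),\qquad\lambda_n=\lambda(2^n).
\]
Both $\lambda$ and $\rho$ change by a bounded factor when $r$ does. Also $c\le\rho\le r$ and $Q\le\rho^{-2}$. A positive series $\sum s_n$ diverges if and only if $\sum s_n/(1+s_n)$ does. Hence \eqref{eq:test} is equivalent to $\sum1/\lambda_n=\infty$.

\begin{Lem}\label{lem:derivatives}
If $u$ is positive and massive harmonic outside a finite set, then for large $|x|$,
\[
|\nabla^ju(x)|\le C\rho(|x|)^{-j}u(x),\qquad j=1,2,3 .
\]
In particular, for large $R$ the oscillation of $\log u$ on $\{R/2\le|x|\le2R\}$ is at most $C\lambda(R)$.
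\end{Lem}

\begin{proof}
Write $\rho=\rho(|x|)$. If $\rho\le100$, use \eqref{eq:neighbor}. Otherwise $u\le Cu(x)$ on $B(x,\rho/8)$, by Lemma \ref{lem:local}. Suppose that the bound holds up to order $j\le2$; it is trivial at order $0$. Since $|\nabla^iq|\le C\rho^{-2-i}$ for $i\le2$, we get
\[
|L\nabla^ju|=|\nabla^j(qu)|\le C\rho^{-2-j}u(x)\qquad\text{on }B(x,\rho/16).
\]
Estimate (c) gives the bound at order $j+1$. For the last claim, sum the bound $|\nabla\log u|\le C/\rho$ along lattice paths of length at most $CR$.
\end{proof}

\subsection{The convergent case}

Assume that $\sum1/\lambda_n<\infty$. Then $\lambda\to\infty$, $\alpha\le2$ and $q\asymp\rho^{-2}=\lambda^2/r^2$. Section \ref{sec:backward} applies with $g(x)=\Proba_x[\tau(B(r_0))<\tau(\dagger)]$, for $r_0$ and then $n_0$ large. By Lemma \ref{lem:derivatives}, $\osc_{A_n}\log g\le C\lambda_n$.

For small $c$, the function $w(z)=\sum_i\cosh\big(c(z_i-x_i)/\rho(|x|)\big)$ satisfies $Lw\le qw$ on $B(x,|x|/2)$. Since $g\le1$, the maximum principle gives
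\begin{equation}\label{eq:decay}
g(x)\le Ce^{-c\lambda(|x|)} .
\end{equation}

Let $D_if(x)=f(x+e_i)-f(x-e_i)$, and define the angular momentum operators $J_i=x_1D_i-x_iD_1$. From $L(x_if)=x_iLf+D_if$ and $D_1D_i=D_iD_1$, we get the exact identity $LJ_i=J_iL$. Put
\[
j_i=\frac{J_ig}g,\qquad M_N=\max_i\max_{A_N}|j_i| .
\]

\begin{Lem}\label{lem:momentum}
We have $\sum_NM_N/\lambda_N<\infty$.
\end{Lem}

\begin{proof}
Let $L_i$ be the centered second difference in direction $i$. Since $q(x\pm e_i)-q(x)=\pm Q'x_i/r+O(Q/r^2)$, the commutation identity gives
\[
g\,\cL j_i=J_i(qg)-qJ_ig=\frac{x_1x_iQ'}r\,(L_ig-L_1g)+O(Qg/r).
\]
By Lemma \ref{lem:derivatives} and the convexity of $Q$,
\[
|\cL j_i|\le C\eps_nq\ \text{ on }A_n,\qquad\text{where }\eps_n=2^n|Q'(2^n)|+2^{-n}.
\]
Moreover $\sum\eps_n<\infty$, because $2^{n-1}|Q'(2^n)|\le Q(2^{n-1})-Q(2^n)$.

Apply \eqref{eq:dynkin} to $j_i$. Lemma \ref{lem:derivatives} gives $|j_i|\le C\lambda$. So the paths which exit $B(R)$ before $\zeta$ contribute at most $C\lambda(R)\max_{\partial B(R)}g/g(y)$ to the left side. This tends to $0$ as $R\to\infty$, by \eqref{eq:decay}. Hence
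\begin{equation}\label{eq:j}
|j_i(y)|\le C+C\sum_{n\ge n_0}\eps_n\,\E_y\int_0^\zeta(q\one_{A_n})(X_s)\,ds .
\end{equation}
By Lemma \ref{lem:occupation}, the $n$-th expectation is at most $C\lambda_n$.

If $\alpha=2$, then $\eps_n\lambda_n\le2^{-n+o(n)}$. So $M_N$ is bounded, and the lemma follows.

If $\alpha<2$, then $\lambda$ is regularly varying of positive index. So there is $\gamma\in(0,1)$ with $\lambda_n\le C\gamma^{N-n}\lambda_N$ for $n\le N$. Summing the oscillations of $\log g$ gives $g(y)\ge e^{-C\lambda_N}$ for $y\in A_N$. By \eqref{eq:decay}, there is $n_1$, independent of $N$, such that $g\le g(y)$ on $\bigcup_{n>N+n_1}A_n$. By the second bound of Lemma \ref{lem:occupation}, these annuli contribute at most $C$ to \eqref{eq:j}. Therefore
\[
\frac{M_N}{\lambda_N}\le\frac C{\lambda_N}+C\sum_{n_0\le n\le N+n_1}\eps_n\gamma^{N-n},
\]
which is summable in $N$.
\end{proof}

Let $F(x)=x_1/|x|$, with $F(0)=0$. Taylor's formula gives
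\[
\cL F=\sum_i\frac{\partial F}{\partial x_i}\frac{D_ig}g+O(r^{-2})=-\frac1{r^3}\sum_ix_ij_i+O(r^{-2}).
\]
So $|\cL F|/q\le C(1+M_N)/\lambda_N^2$ on $A_N$. By Lemma \ref{lem:momentum}, the functions $F_\pm=\pm F$ satisfy \eqref{eq:summable}. Their sum is $0$, and each has lower limit $-1$ at infinity. By Proposition \ref{prop:obstruction}, the KRW conditioned to survive is not well-defined.

\subsection{The divergent case}

Assume now that $\sum1/\lambda_n=\infty$.

\begin{Lem}\label{lem:bounded}
There is a sequence $R_n\to\infty$ such that every positive solution $u$ satisfies $\sup_n\osc_{\partial B(R_n)}\log u<\infty$.
\end{Lem}

\begin{proof}
If $\liminf_{r\to\infty}\lambda(r)<\infty$, this follows from Lemma \ref{lem:derivatives}. Otherwise $\lambda\to\infty$, and the divergence of the series forces $\alpha=2$. Thus $\lambda(r)=r^{o(1)}$. In this case we bound the oscillation on all large spheres.

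\emph{Step 1: passing to the continuum.} Let $\beta$ be the cubic B-spline, that is, the convolution of $(1-|s|)^+$ with itself. Put
\[
\tilde u(x)=\sum_{y\in\Z^d}u(y)\prod_{i=1}^d\beta(x_i-y_i),\qquad x\in\R^d .
\]
This function is $C^2$. By summation by parts, $\tilde u(x)$, $\partial_i\tilde u(x)$ and $\partial_i^2\tilde u(x)$ are convex combinations of, respectively, values of $u$, first differences and second differences of $u$ in direction $i$, taken within bounded distance of $x$. For a site $y$ within distance $d$ of $x$, Lemma \ref{lem:derivatives} therefore gives
\[
\tilde u(x)=(1+O(\rho^{-1}))u(y),\qquad|\partial_i\tilde u(x)|\le C\rho^{-1}u(y),\qquad\Delta\tilde u(x)=Lu(y)+O(\rho^{-3})u(y).
\]
Write $x=e^t\omega$, $r=e^t$ and $W(t)=r^2Q(r)$, so that $W\to\infty$. For large $t$,
\begin{equation}\label{eq:continuum}
\big(\partial_t^2+(d-2)\partial_t+\Delta_S\big)\tilde u=(W+\eta)\tilde u,\qquad|\eta(t,\omega)|\le C\lambda^3/r\le e^{-t/2}.
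\end{equation}
The gradient of $\log\tilde u$ in $(t,\omega)$ is at most $C\lambda$.

\emph{Step 2: the spherical mean.} Let $\bar u(t)=\int\tilde u\,d\omega$, where $d\omega$ is the uniform probability measure on the sphere. Put $b=d-2+2\bar u'/\bar u$. Then $|b|\le C\lambda$, and \eqref{eq:continuum} gives $b'\ge2W-2-b^2/2$. For large $t$, we thus have $b'\ge1$ whenever $|b|\le2$. Hence either $b\ge0$ for all large $t$, or $b\le-2$ for all large $t$.

In the second case $\bar u\to0$, so the averages of $u$ over $B(x_0,R)$ tend to $0$. This contradicts (a), since $Lu\ge0$ and $u(x_0)>0$. So there is $t_0$ beyond which \eqref{eq:continuum} holds and $0\le b\le C\lambda$.

\emph{Step 3: the other harmonics are small.} Let $Y$ be a real spherical harmonic with $\Delta_SY=-\nu Y$, $\nu\ge1$ and $\|Y\|_\infty\le1$. Put $f(t)=\bar u^{-1}\int\tilde uY\,d\omega$, so that $|f|\le1$. By \eqref{eq:continuum},
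\[
|f''+bf'-\nu f|=\Big|\frac1{\bar u}\int\eta\,\tilde u\,(Y-f)\,d\omega\Big|\le2e^{-t/2}.
\]
Let $K=\max(3,e^{t_0/2})$ and $z=f-Ke^{-t/2}$. Then $z(t_0)\le0$. Since $b\ge0$ and $\nu\ge1$, we have $z''+bz'\ge\nu z$ on $[t_0,\infty)$.

Suppose that $z$ is positive somewhere on $[t_0,\infty)$. Then $z(t_1)>0$ and $z'(t_1)>0$ for some $t_1$. The function $z'\exp(\int b)$ increases as long as $z>0$, so $z$ increases on $[t_1,\infty)$. For $t\ge t_1+1$ it follows that
\[
z'(t)\ge z(t_1)\int_{t-1}^t\exp\Big(-\int_s^tb\Big)ds\ge\frac{c\,z(t_1)}{\lambda(e^t)} .
\]
The right side has infinite integral, whereas $z\le1$. This contradiction shows that $z\le0$. Applying this also to $-Y$, we get, for every nonconstant spherical harmonic $Y$,
\begin{equation}\label{eq:modes}
\Big|\int\tilde uY\,d\omega\Big|\le Ke^{-t/2}\|Y\|_\infty\,\bar u(t),\qquad t\ge t_0 .
\end{equation}

\emph{Step 4: a pointwise bound.} Fix a large $t$ and a unit vector $\omega_0$, and let $m=\lceil\lambda(e^t)^2\rceil$. Let $\psi$ be the probability density on the sphere proportional to $(1+\omega\cdot\omega_0)^m$. Expand it in spherical harmonics as $\psi=1+Y_1+\dots+Y_m$. The projection kernel onto the harmonics of degree $l$ is bounded by the dimension of that space, so $\|Y_l\|_\infty\le Cl^{d-2}$. By \eqref{eq:modes},
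\[
\int\tilde u\,\psi\,d\omega=\big(1+O(m^{d-1}e^{-t/2})\big)\bar u(t)=(1+o(1))\,\bar u(t).
\]
On the other hand,
\[
\psi(\omega)\le Cm^{(d-1)/2}e^{-m|\omega-\omega_0|^2/4},\qquad
\Big|\log\frac{\tilde u(e^t\omega)}{\tilde u(e^t\omega_0)}\Big|\le C\sqrt m\,|\omega-\omega_0| .
\]
So $\int\tilde u\,\psi\,d\omega\asymp\tilde u(e^t\omega_0)$, the lower bound coming from Jensen's inequality. Thus $\tilde u(e^t\omega_0)\asymp\bar u(t)$, uniformly in $t$ and $\omega_0$. By Step 1, $u\asymp\bar u(t)$ on $\partial B(e^t)$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:radial}]
Let $u,v$ be positive solutions. By Lemma \ref{lem:bounded}, there are $C$ and numbers $c_n>0$ such that $c_nv\le u\le Cc_nv$ on $\partial B(R_n)$, and hence on $B(R_n)$. Evaluating at $x_0$ gives $c_n\ge u(x_0)/(Cv(x_0))$ for large $n$. Therefore $s=\inf_{\EK}u/v$ is positive, for every pair of positive solutions.

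If $u-sv$ were not identically zero, it would be a positive solution with $\inf_{\EK}(u-sv)/v=0$, which we have just excluded. So $u=sv$. By Proposition \ref{prop:criterion}, the KRW conditioned to survive is well-defined.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bir} G. Birkhoff, Extensions of Jentzsch's theorem, \emph{Trans. Amer. Math. Soc.} 85 (1957), 219--227.
\bibitem{Imai} H. Imai, On singular indices of rotation free densities, \emph{Pacific J. Math.} 80 (1979), 179--190.
\bibitem{Kaw} M. Kawamura, On a conjecture of Nakai on Picard principle, \emph{J. Math. Soc. Japan} 31 (1979), 359--371.
\bibitem{KN} M. Kawamura and M. Nakai, A test of Picard principle for rotation free densities, II, \emph{J. Math. Soc. Japan} 28 (1976), no.~2.
\bibitem{LL} G. F. Lawler and V. Limic, \emph{Random Walk: A Modern Introduction}, Cambridge University Press, 2010.
\bibitem{LGL} J.-F. Le Gall and S. Lin, The range of tree-indexed random walk in low dimensions, \emph{Ann. Probab.} 43 (2015), 2701--2728.
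\bibitem{Mur} M. Murata, Structure of positive solutions to $(-\Delta+V)u=0$ in $\R^n$, \emph{Duke Math. J.} 53 (1986), 869--943.
\bibitem{Nak} M. Nakai, Martin boundary over an isolated singularity of rotation free density, \emph{J. Math. Soc. Japan} 26 (1974), 483--507.
\bibitem{NT} M. Nakai and T. Tada, Nonmonotoneity of Picard principle, \emph{Trans. Amer. Math. Soc.} 292 (1985), 629--644.
\bibitem{NS} P. Ney and F. Spitzer, The Martin boundary for random walk, \emph{Trans. Amer. Math. Soc.} 121 (1966), 116--132.
\bibitem{Pin} Y. Pinchover, On positive Liouville theorems and asymptotic behavior of solutions of Fuchsian type elliptic operators, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 11 (1994), 313--341.
\bibitem{RT} L. Rey and A. Teixeira, Can one condition a killed random walk to survive?, arXiv:2406.12328.
\bibitem{Tada} T. Tada, Picard dimensions of close to rotationally invariant densities, \emph{Proc. Amer. Math. Soc.} 100 (1987), 467--473.
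\bibitem{Woess} W. Woess, \emph{Random Walks on Infinite Graphs and Groups}, Cambridge University Press, 2000.
\end{thebibliography}

\end{document}
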